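# Gluino Decay in High-Scale Supersymmetry beyond Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** When squarks are too heavy to produce, their masses and flavor structure can still be read from the gluino decay. The resummed predictions for this decay have so far been of leading-logarithmic accuracy. We complete the next-to-leading-logarithmic QCD calculation of the decays into a Bino or a Wino, for arbitrary squark mass matrices and with the full dependence on the daughter mass. The correction is flavor universal except in the flavor-conserving Bino modes. We also find that a two-loop operator mixing, absent from earlier work, affects $\tilde g\to g\tilde B$ already at leading-logarithmic order. For a light Bino and PeV squarks it raises this width by a factor of about four.

## 1 Introduction

A Higgs mass of 125 GeV fits naturally with a spectrum in which the sfermions lie at 10 TeV or far above, while the gauginos stay near a TeV [1]. The gluino then decays through virtual squarks. Its lifetime measures their mass scale, and its decay products measure their flavor structure.

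The lowest-order widths were studied in Ref. [2]. Gambino, Giudice and Slavich resummed the leading logarithms (LL) [3]. Sato, Shirai and Tobioka extended the resummation to general flavor, and argued that branching fractions might ideally be measured to about 1% [4]. An LL width is much less precise than this: it moves by about 8% when the low scale is changed by a factor of two.

A fixed-order QCD correction to $\tilde g\to t\bar t\tilde\chi^0_1$ is given in Ref. [5]. The two-loop current–current poles of general four-fermion operators have recently been tabulated [6], without penguin diagrams or dipole operators. To our knowledge, no next-to-leading-logarithmic (NLL) prediction for the gluino decay exists.

In this paper we obtain one. It needs the one-loop matching, the two-loop anomalous dimensions including penguins, and the ${\cal O}(\alpha_s)$ widths. We handle the vector penguins by relating the flavor-singlet operator to the divergence of the gluon–gluino supercurrent.

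Section 2 presents the results, and section 3 discusses their size. Section 4 contains the conclusion. The derivations are in Appendices A–D.

## 2 Gluino Decay at NLL Order

### 2.1 Effective Theory and RG Equations

As in Ref. [4], the sfermions, Higgsinos and heavy Higgs bosons are integrated out, and $A$-terms are neglected. Quarks are treated as massless. With $a=\alpha_s/4\pi$, we keep all QCD terms of relative order $(a\log)^n$ and $a(a\log)^n$. The top Yukawa and $SU(2)_L$ couplings are kept at LL order.

With $C_A=3$, $C_F=4/3$ and $T_q=n_f/2=3$, the coupling obeys $da/d\log\mu=-2\beta_0a^2-2\beta_1a^3$, where

$$\beta_0=3C_A-\tfrac43T_q=5,\qquad \beta_1=6C_A^2-\left(\tfrac{20}3C_A+4C_F\right)T_q=-22 .$$

We use the operators of Ref. [4] and absorb the factor $1/\tilde m^2$ into their coefficients:

$${\cal L}=(\tilde B^\dagger\bar\sigma^\mu\tilde g^a)\sum_{X=Q,u,d}C_{X,ij}\,J^a_{X,ij,\mu}+(\tilde W^{A\dagger}\bar\sigma^\mu\tilde g^a)\,C_{W,ij}\,Q_i^\dagger\bar\sigma_\mu T^a\tau^AQ_j+{\rm h.c.}$$

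Here $J_X$ are the color currents of $Q_L$, $u_R$ and $d_R$. The tree-level coefficients are

$$C^{(0)}_Q=-\frac{g_sg'}{6}m_{\tilde Q}^{-2},\quad C^{(0)}_u=\frac{2g_sg'}{3}(m_{\tilde u}^{-2})^T,\quad C^{(0)}_d=-\frac{g_sg'}{3}(m_{\tilde d}^{-2})^T,\quad C^{(0)}_W=-\frac{g_sg}{2}m_{\tilde Q}^{-2}.$$

The vector and axial flavor singlets are

$$\bar C=\tfrac1{12}{\rm tr}(2C_Q+C_u+C_d),\qquad \bar C_5=\tfrac1{12}{\rm tr}(2C_Q-C_u-C_d).$$

Let $m$ be the gluino pole mass and $x=m_\chi/m$ for $\chi=\tilde B,\tilde W$. We take $x$ real, of either sign. For $x=|x|e^{i\phi}$, each width equals $\cos^2\frac\phi2\,\Gamma(|x|)+\sin^2\frac\phi2\,\Gamma(-|x|)$.

We write the coefficient of the gluino–Bino–gluon dipole as $g_sm\bar CD/32\pi^2$, with $D=d_1+xd_2$. Appendix B fixes its sign, and Appendix A defines the renormalization scheme.

**Boundary condition at the squark mass scale.** Let $r$ label the twelve squark mass eigenstates and $C_r^{(0)}$ their tree-level Bino coefficients. Define $\ell_r=\log(m_r^2/\mu_0^2)$ and $M=(\prod_rm_r)^{1/12}$. At the matching scale $\mu_0$,

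$$C_X=C_X^{(0)}\left[1+2a+2a\log\frac{M^2}{\mu_0^2}\right]+\frac a3\sum_rC_r^{(0)}\left(\frac32-\ell_r\right){\bf 1},\qquad d_1=-3,\quad d_2=3. \tag{1}$$

The same formula holds for $C_W$ without the last term. The gauge couplings are the $\overline{\rm MS}$ couplings of the effective theory, and the squark masses are running masses at $\mu_0$. The values of $d_{1,2}$ reproduce the dipole coefficient of Ref. [3].

**RG equations for Wilson coefficients.** With $s_Q=1$ and $s_u=s_d=-1$, the QCD terms are

$$\frac{dC_X}{d\log\mu}=-(9a+87a^2)C_X+\left[(8a+118a^2)\bar C+30a^2s_X\bar C_5\right]{\bf 1}, \tag{2}$$

$$\frac{d(\bar Cd_1)}{d\log\mu}=a\bar C(9d_1+72),\qquad \frac{d(\bar Cd_2)}{d\log\mu}=a\bar C(-9d_2+36). \tag{3}$$

For $C_W$ the square bracket in Eq. (2) is absent.

The constants 72 and 36 come from two-loop diagrams and do not appear in Refs. [3,4]. They nevertheless contribute at LL order, because the dipole itself starts at one loop. The same phenomenon is familiar from $b\to s\gamma$ [7].

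### 2.2 Resummed Wilson Coefficients

Define $\eta=a(\mu_0)/a(\mu)$ and $\Delta a=a(\mu)-a(\mu_0)$, using two-loop running. The non-singlet, vector-singlet and axial-singlet evolution factors are

$$U_0=\eta^{-9/10}\left(1+\tfrac{633}{50}\Delta a\right),\quad U_V=\eta^{-1/10}\left(1-\tfrac{133}{50}\Delta a\right),\quad U_5=\eta^{-9/10}\left(1+\tfrac{483}{50}\Delta a\right).$$

With the coefficients on the right evaluated at $\mu_0$, the solution is

$$C_X(\mu)={\cal Y}\left[U_0C_X+(U_V-U_0)\bar C\,{\bf 1}+s_X(U_5-U_0)\bar C_5{\bf 1}\right],\qquad C_W(\mu)=U_0\,\eta_2^{-18/11}\,{\cal Y}[C_W], \tag{4}$$

$$d_1(\mu)=-\tfrac{36}5+\tfrac{21}5\eta,\qquad d_2(\mu)=\tfrac92-\tfrac32\eta^{-4/5}. \tag{5}$$

Here $\eta_2=g^2(\mu_0)/g^2(\mu)$, and ${\cal Y}$ solves the top Yukawa part of the RG equations of Ref. [4]. Let $\xi=\exp(-\int_\mu^{\mu_0}y_t^2\,d\log\mu'/16\pi^2)$ and $z=(\xi^3-1)/3$. For $i=1,2$, the map ${\cal Y}$ acts as

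$$C_{W,3i}\to\xi^{1/2}C_{W,3i},\quad C_{W,33}\to\xi C_{W,33},\quad C_{Q,3i}\to\xi^{1/2}C_{Q,3i},\quad C_{u,3i}\to\xi C_{u,3i},$$

$$C_{Q,33}\to C_{Q,33}+z(C_{Q,33}-C_{u,33}),\qquad C_{u,33}\to C_{u,33}-2z(C_{Q,33}-C_{u,33}).$$

The matrices stay Hermitian, and the other entries are unchanged.

The solution printed in Ref. [4] mixes $C_{Q,3i}$ with $C_{u,3i}$. This mixing does not follow from the RG equations given there, since $Y_uC_uY_u^\dagger$ has only a 33 entry when $Y_u={\rm diag}(0,0,y_t)$.

### 2.3 Decay Widths

Let $\Gamma_*=m^5/1536\pi^3$, $\rho=x^2$ and $L=\log(\mu^2/m^2)$. For a neutral $\chi$ and each chiral quark species,

$$\Gamma(\tilde g\to\chi q_i\bar q_j)=\Gamma_*|C_{ij}(\mu)|^2(F_0+2xF_1)+\delta_{ij}\,\delta\Gamma_i. \tag{6}$$

Each chargino mode is twice the corresponding neutral Wino mode. With $h(t)=(1-t)^2(1-\rho/t)^2$,

$$F_0=\left[1+a\left(\tfrac{23}2+9L\right)\right]f_0+\frac{3a}2\int_\rho^1dt\,h\left[\left(12t+\frac{3\rho}t\right)\delta_S+\left(2+\frac\rho t\right)(1+2t)\delta_V\right],$$

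$$F_1=\left[1+a\left(\tfrac{23}2+9L\right)\right]f_1+9a\int_\rho^1dt\,h\,\delta_S . \tag{7}$$

The tree-level functions are

$$f_0=1-8\rho+8\rho^3-\rho^4-12\rho^2\log\rho,\qquad f_1=1+9\rho-9\rho^2-\rho^3+6\rho(1+\rho)\log\rho .$$

The functions $\delta_V$ and $\delta_S$ are the known corrections to $t\to bW$ [8] and $t\to bH^+$ [9] for a massless $b$. They are given in units of $C_Fa$, with an on-shell Yukawa coupling for $\delta_S$:

$$\delta_V=H-\frac{2(5+4t)}{1+2t}\log(1-t)-\frac{4t(1+t)(1-2t)}{(1-t)^2(1+2t)}\log t+\frac{5+9t-6t^2}{(1-t)(1+2t)},$$

$$\delta_S=H+9+\left(\frac4t-10\right)\log(1-t)-\frac{4t\log t}{1-t},\qquad H=-\frac{4\pi^2}3-8\,{\rm Li}_2(t)-4\log t\log(1-t).$$

The term $\delta\Gamma_i$ is present only for the Bino. With $\kappa=[(1+x)^2-s][(1-x)^2-s]$,

$$\delta\Gamma_i=2a\Gamma_*C_{ii}\bar C\int_0^{(1-|x|)^2}\!\!ds\,\sqrt\kappa\,[(1+x)^2-s]\Big\{6(1-x)D-8\left(\tfrac53+L-\log s\right)[(1-x)^2+2s]\Big\}. \tag{8}$$

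The remaining channel at this order is

$$\Gamma(\tilde g\to g\tilde B)=12\,a\,\Gamma_*\bar C^2D^2(1-\rho)^3. \tag{9}$$

For $x\to0$ and $\mu=m$, these expressions reduce to

$$F_0=1+a\left(\tfrac{199}4-6\pi^2\right),\quad F_1=1+a\left(\tfrac{215}2-12\pi^2\right),\quad\delta\Gamma_i=a\Gamma_*C_{ii}\bar C(4d_1-26). \tag{10}$$

The dependence on both $\mu$ and $\mu_0$ cancels at ${\cal O}(a)$ between Eqs. (1), (2), (7) and (8).

## 3 Size of the Corrections

The numbers below are direct evaluations of the formulas for $x=0$, $\mu=m$ and the illustrative input $\alpha_s(m)=0.083$, appropriate to $m\simeq2$ TeV.

**Total decay width.** For $\mu_0=M$, every Wino mode and every flavor-violating Bino mode is multiplied, relative to LL order at the same couplings, by

$$K_{\rm NLL}=1+a(m)\left[\tfrac{633}{25}+\tfrac{199}4-6\pi^2-\tfrac{533}{25}\eta\right]\simeq1+a(m)(15.85-21.32\,\eta).$$

For degenerate squarks $\bar C=0$. The same factor then applies to the total width, apart from a relative shift $-\frac{12}{11}\Delta a$ of its Bino part caused by the axial singlet.

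| $\eta$ | approximate $M$ | $K_{\rm NLL}-1$ | enhancement of $\tilde g\to g\tilde B$ |
|---|---|---|---|
| 0.90 | 10 TeV | $-2.2\%$ | 1.6 |
| 0.70 | $10^3$ TeV | $+0.6\%$ | 4.1 |
| 0.55 | $5\times10^5$ TeV | $+2.7\%$ | 8.8 |

The net correction is small because larger terms cancel. The LL scale ambiguity, $18a\log2\simeq8\%$, is replaced by one of order $a^2$.

Equation (1) also shows that the appropriate matching scale is the geometric mean of all squark masses. Matching at the lightest mass $m_1$, as in Ref. [4], omits a relative correction $4a\log(M^2/m_1^2)$. This is about 9% for $M/m_1=10$ at the PeV scale.

**Flavor structure of $\tilde g\to\tilde Wq\bar q$.** The correction in Eq. (1) does not depend on which squark is exchanged. Ratios of Wino modes therefore receive no NLL QCD correction, for any squark mass matrix. The same is true of ratios of flavor-violating Bino modes.

**Flavor structure of $\tilde g\to\tilde Bq\bar q$.** Suppose that an equal mixture of $\tilde t_R$ and $\tilde c_R$ dominates the exchange. Take $\mu_0$ at its mass, and switch off $y_t$ to isolate QCD.

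At LL order, $\Gamma_{cc}/\Gamma_{tc}$ is multiplied by $[(5+\eta^{4/5})/6]^2$. The additional relative shift at NLL order is

$$\frac{2\eta^{4/5}\left[6a(\mu_0)-\frac{383}{25}\Delta a\right]-6\Delta a+a(m)\,\eta^{4/5}(4d_1-26)}{5+\eta^{4/5}} .$$

For $\eta=0.7$ the LL effect is $-8\%$, and the new term adds $-4\%$.

**Radiative decay.** Without the two-loop mixing, Eq. (5) would read $d_1=-3\eta$ and $d_2=3\eta^{-4/5}$. The last column of the table gives the resulting enhancement, $(d_1/3\eta)^2$. It applies whenever $\bar C\neq0$. For a light Bino the branching fraction remains small, since Eq. (9) is of order $a$.

## 4 Conclusion and Discussion

Equations (1)–(9) give the gluino lifetime and branching fractions at NLL order in QCD, for general squark flavor. They remove the ${\cal O}(\alpha_s)$ scale ambiguity of the widths and identify the flavor ratios that are free of NLL QCD corrections. They also correct the LL prediction for $\tilde g\to g\tilde B$.

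We have not included the non-logarithmic top Yukawa and electroweak corrections, their two-loop running, or effects of $m_t/m$. These matter for percent-level predictions, especially in top-quark modes. Logarithms of squark mass ratios and of $1-\rho$ are kept only to first order, so very hierarchical or very compressed spectra need further resummation.

## Appendix A: Non-singlet Anomalous Dimension

In the appendices $g=g_s$, $\lambda=\tilde g$ and $d=4-2\epsilon$. Unless stated otherwise we use Euclidean metric and Landau gauge. The $\gamma_{\alpha\beta\ldots}$ are antisymmetrized products, and $\hat k=k/|k|$. Anomalous dimensions are defined by $d\log C/d\log\mu=-\gamma_0a-\gamma_1a^2$.

### A.1 Scheme

After a Fierz transformation the operator is $(\chi^\dagger q^\dagger)T^a(\lambda^aq)$. Label the colored lines $1=\lambda$, $2=q$, $3=q^\dagger$, and set $w_{ij}=-{\bf T}_i\cdot{\bf T}_j$. The Casimirs are $C_i=\sum_{j\ne i}w_{ij}$. For the gluino operator,

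$$w_{12}=w_{13}=C_A/2,\qquad w_{23}=C_F-C_A/2.$$

At zero external momenta, gluon exchange between lines $i$ and $j$ gives $g^2w_{ij}(\Sigma_{ij}/d)\int_kk^{-4}$, where $\Sigma_{ij}=\gamma_{\alpha\nu}\otimes\gamma_{\alpha\nu}$. On a scalar bilinear, $\Sigma=d(d-1)=12-14\epsilon+\dots$. On a vector bilinear, $\Sigma=(d-1)(d-4)=-6\epsilon+\dots$. In four dimensions $\Sigma_{12}=12$ and $\Sigma_{13}=\Sigma_{23}=0$.

We subtract poles with open spinor indices, as in Ref. [10], which preserves Fierz identities. We then multiply the coefficient by

$$1+\tfrac a2(7w_{12}+3w_{13}+3w_{23}). \tag{11}$$

This restores the ${\cal O}(\epsilon)$ terms of $\Sigma$. Pair 12 is thus renormalized as an $\overline{\rm MS}$ scalar density, and pairs 13 and 23 as conserved currents.

### A.2 Two-loop diagrams

We need one integral:

$$16\pi^2\int_l\frac{(k+l)_\sigma l_\rho}{(k+l)^2l^4}=U\delta_{\sigma\rho}+V\hat k_\sigma\hat k_\rho,\quad U=\frac b4,\quad V=-\frac{\epsilon b}2,\quad b=\left(\frac{\mu^2}{k^2}\right)^{\epsilon}\left(\frac1\epsilon+2+\dots\right). \tag{12}$$

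We regulate the last loop in the infrared by $k>\Lambda$, so that

$$16\pi^2\int_kk^{-4-2n\epsilon}=\frac{(1+\epsilon+\dots)\Lambda^{-2(n+1)\epsilon}}{(n+1)\epsilon}.$$

Suppose a diagram has the angular-averaged integrand $k^{-4}(\mu^2/k^2)^\epsilon(A_0/\epsilon+A_1)$, and its counterterm has $-k^{-4}(A_0/\epsilon+A_1^c)$. Its contribution to $\gamma_1$ is four times the simple pole of the sum:

$$2A_1-4A_1^c-2A_0. \tag{13}$$

The structure $f^{abc}T_1^aT_2^bT_3^c$ vanishes on a color singlet. Hence $\gamma_1$ is a quadratic polynomial in the $w_{ij}$.

Terms containing only one of the $w_{ij}$ are fixed by setting the other two to zero. They vanish for pairs 13 and 23. For pair 12 they equal the mass anomalous dimension [11],

$$\gamma_{m,1}(w)=w\left(3w+\tfrac{97}3C_A-\tfrac{20}3T\right),\qquad T=T_q+C_A/2.$$

Products of two different $w_{ij}$ are unaffected by Eq. (11). They have three sources.

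1. **External legs.** The two-loop field anomalous dimension [11] contributes $\frac32\sum_iC_i^2$. The one-loop self-energy vanishes in Landau gauge.

2. **Vertex corrections.** With one fermion momentum zero, the transverse abelian vertex correction is
$$aC_i\left[(d-2)^2U+(d-2)V-(dU+V)\right]\gamma_\mu=-2aC_i\gamma_\mu .$$
By Eq. (13), it contributes $-12w_{12}(C_1+C_2)$.

3. **Three-line diagrams.** Let line $i$ exchange an inner gluon with line $j$ and an outer gluon with the remaining line $l$. The integrand is $w_{ij}w_{il}(U\Sigma_{ij}+V\hat\Sigma_{ij})\hat\Sigma_{il}/k^4$, where $\hat\Sigma=\hat k_\alpha\hat k_\beta\,\gamma_{\alpha\nu}\otimes\gamma_{\beta\nu}$. Equation (13) gives
$$w_{ij}w_{il}\left(\tfrac1{16}\Sigma_{ij}\Sigma_{il}-\langle\hat\Sigma_{ij}\hat\Sigma_{il}\rangle\right).$$
In four dimensions $\hat\Sigma_{12}=-\sigma_1\cdot\sigma_2$. For opposite chiralities $\hat\Sigma_{3j}=\pm\sigma_3\cdot R(\hat k)\sigma_j$, with $R$ uniformly distributed over $SO(3)$. The expression therefore vanishes for $i=1,2$. For $i=3$ we have $\langle\hat\Sigma_{31}\hat\Sigma_{32}\rangle=\sigma_1\cdot\sigma_2=-3$, and the two orderings give $6w_{13}w_{23}$.

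Collecting the cross terms, we find $\gamma_0=6w_{12}$ and

$$\gamma_1=\gamma_{m,1}(w_{12})-9w_{12}(w_{13}+w_{23})+9w_{13}w_{23}. \tag{14}$$

For the gluino operator this is $\gamma_1=13C_A^2-\frac{10}3C_AT_q=87$. It could also be assembled from the tables of Ref. [6].

As a check, set $w_{ij}=2/3$ and $T=n_f/2$. Undoing Eq. (11) gives

$$62-\tfrac{20}9n_f-\tfrac{26}3\left(11-\tfrac23n_f\right)=-\tfrac{100}3+\tfrac{32}9n_f .$$

This is the result of Ref. [10] for the mixed-chirality baryon operator, whose sign convention is opposite to ours.

## Appendix B: Closed Quark Loops

The vector and axial singlets transform oppositely under color charge conjugation, so they do not mix.

For the vector singlet, we use a vector gaugino current and give the Bino the mass $m'=-xm$. With $D_\mu=\partial_\mu-igA_\mu$ and $\hat G=\gamma_{\alpha\beta}G_{\alpha\beta}$, define

$$O=2i\gamma_\nu\lambda^a\sum_q\bar q\gamma_\nu T^aq,\qquad{\cal D}=g\hat G^a\lambda^a,\qquad{\cal S}_\mu=g\hat G^a\gamma_\mu\lambda^a+\frac{2\epsilon}d\gamma_\mu{\cal D}.$$

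The supercurrent ${\cal S}_\mu$ is $\gamma$-traceless. The interaction is

$$\bar\chi\left[Kg^2O+c_1m{\cal D}+c_2\,\gamma\!\cdot\!\partial{\cal D}\right],\qquad\bar C=2g^2K,\qquad c_i=aKd_i .$$

The equations of motion and the Bianchi identity give, for bare operators,

$$\partial\!\cdot\!{\cal S}=g^2(O+E)-m{\cal D}+\frac{2\epsilon}d\,\gamma\!\cdot\!\partial{\cal D}. \tag{15}$$

Here $E$ is $O$ with the gluino color current in place of the quark current. It vanishes in four dimensions by a Fierz identity.

### B.1 Anomalous dimensions of ${\cal S}$ and ${\cal D}$

These operators are different Lorentz projections of $gG_{\mu\nu}\lambda$, so they renormalize multiplicatively. At two loops we need only their $T_q$ terms.

We use a covariantly constant background field [12]. Let $P=-iD$, and work to first order in $B_{\mu\nu}=[P_\mu,P_\nu]=igG_{\mu\nu}$. Momentum-space symbols multiply as $f\star h=fh+\frac12B_{\alpha\beta}\partial_\alpha f\,\partial_\beta h$.

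Define $W=P^2+2B$ and the transverse projector $\Theta=1-PP^{-2}P$, which commutes with $W$. Then

$$(\gamma\!\cdot\!P)^{-1}\to\frac{\gamma\!\cdot\!k}{k^2}-\frac{k_\sigma\gamma_{\sigma\alpha\beta}B_{\alpha\beta}}{2k^4},\qquad W^{-n}\Theta\to\frac{1-\hat k\hat k}{k^{2n}}+\frac{(\frac12-n)B-(1+n)B^\perp}{k^{2n+2}}. \tag{16}$$

Here $B^\perp$ is $B$ projected transverse to $k$ on both indices.

At zeroth order in $B$, the quark loop gives the vacuum polarization

$$\pi(k^2)=2aT_qb\,\frac{d-2}{d-1}\simeq\tfrac43aT_q\left(\frac{\mu^2}{k^2}\right)^\epsilon\left(\frac1\epsilon+\frac53\right).$$

At first order, Eqs. (12) and (16) give $4aT_q[(d-2)UB+VB^\perp]$. Comparison with Eq. (16) at $n=\epsilon-1$ shows that the full loop is $\pi(W)W\Theta-\frac23aT_qB^\perp$. The corrected gluon propagator is therefore

$$\Delta=[1-\pi(W)]W^{-1}\Theta+\tfrac23aT_qB^\perp/k^4 . \tag{17}$$

Two diagrams correct $G_{\mu\nu}\lambda$: contraction of the two gluons in $G_{\mu\nu}$, and gluon exchange with $\lambda$. With $R_{\mu\nu\rho}=P_\mu\star\Delta_{\nu\rho}-(\mu\leftrightarrow\nu)$, their sum is

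$$g^2C_A\int_k\left\{\Delta^{(1)}_{\mu\nu}+\left[R^{(1)}_{\mu\nu\rho}\frac{\gamma\!\cdot\!k}{k^2}+R^{(0)}_{\mu\nu\rho}\frac{k_\sigma\gamma_{\sigma\alpha\beta}B_{\alpha\beta}}{2k^4}\right]\gamma_\rho\right\}_{B\to G}\lambda .$$

Superscripts denote the order in $B$. For $\Delta=W^{-n}\Theta$, with brackets denoting $\mu\nu-\nu\mu$,

$$R^{(0)}=\frac{k_{[\mu}\delta_{\nu]\rho}}{k^{2n}},\qquad R^{(1)}=-\frac{2nk_{[\mu}B_{\nu]\rho}+n(Bk)_{[\mu}\delta_{\nu]\rho}+B_{\mu\nu}k_\rho}{k^{2n+2}}.$$

Set $n=1+\delta$. Angular averaging gives $g^2C_AN\int_kk^{-4-2\delta}$ times the operator. Taking instead $\Delta=B^\perp/k^4$ gives a factor $N'$ in place of $N$. These factors are

$$N=-\frac72-2\delta+\frac{6+4\delta-(4+3\delta)t_1+t_2}d,\qquad N'=\frac{d-2+t_1}d .$$

Here $t_1$ and $t_2$ are the eigenvalues of the maps $G_{\mu\nu}\lambda\to(\gamma_{\mu\rho}G_{\nu\rho}-\gamma_{\nu\rho}G_{\mu\rho})\lambda$ and $G_{\mu\nu}\lambda\to\gamma_{\mu\nu\alpha\beta}G_{\alpha\beta}\lambda$. Expanding $N=N_0+N_\epsilon\epsilon+N_\delta\delta$, we obtain:

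| | $t_1$ | $t_2$ | $N$ | $N'$ |
|---|---|---|---|---|
| ${\cal S}$ | $4-d$ | $2(d-3)$ | $-\frac32-2\epsilon-\delta$ | $\frac12$ |
| ${\cal D}$ | $-2(d-2)$ | $-(d-2)(d-3)$ | $\frac32+2\delta$ | $-\frac12$ |

At one loop, $\gamma_0=2C_AN_0$. At two loops we insert Eq. (17) in Eq. (13) and add $2C_AT_q$ from the gluino leg [11]:

$$\gamma_1\big|_{T_q}=C_AT_q\left[-\tfrac83\left(\tfrac23N_0-N_\epsilon+N_\delta\right)+\tfrac43N'+2\right].$$

Hence

$$\gamma_0^{\cal S}=-3C_A,\quad\gamma_0^{\cal D}=3C_A,\quad\gamma_1^{\cal S}\big|_{T_q}=\tfrac83C_AT_q,\quad\gamma_1^{\cal D}\big|_{T_q}=-\tfrac{20}3C_AT_q. \tag{18}$$

### B.2 The vector singlet

Renormalizing Eq. (15) produces three kinds of finite terms.

1. **Scheme of $O$.** For the $d$-dimensional contraction in $O$, one has $\Sigma_{12}+\Sigma_{13}=4(d-1)=12-8\epsilon$. Our scheme uses $12-20\epsilon$. The difference gives $\frac32C_Aa\,O$.

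2. **Loops of $E$.** Let $S^aT^a$ be the gluino propagator at coincident points. The closed and open contractions of $E/2i$ are $-\frac12C_A\gamma_\nu\lambda^a\,{\rm tr}(\gamma_\nu S^a)$ and $-C_A\gamma_\nu S^a\gamma_\nu\lambda^a$. The pole of $S$ has two structures.
   - For $\gamma_\nu D_\mu G_{\mu\nu}$, the sum is $\epsilon$ times the closed loop. The closed loop equals $-\frac23C_Aa\,O/\epsilon$, so the sum gives $-\frac23C_Aa\,O$.
   - For the mass term $-igm\hat G/32\pi^2\epsilon$, only the open loop contributes. It gives $2C_Aa\,m{\cal D}/g^2$.

3. **Last term of Eq. (15).** The renormalization factors of ${\cal D}$ and ${\cal S}$ have the ratio $1+3C_Aa/\epsilon$. This leaves $\frac32C_Aa\,\gamma\!\cdot\!\partial{\cal D}$.

The renormalized identity is thus

$$\partial\!\cdot\!{\cal S}=g^2\left(1+\tfrac56C_Aa\right)O-(1-2C_Aa)\,m{\cal D}+\tfrac32C_Aa\,\gamma\!\cdot\!\partial{\cal D}.$$

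Use it to eliminate $O$. The coefficients of $\partial\!\cdot\!{\cal S}$, $m{\cal D}$ and $\gamma\!\cdot\!\partial{\cal D}$ become

$$K_S=K\left(1-\tfrac56C_Aa\right),\qquad c_1+(1-2C_Aa)K_S,\qquad c_2-\tfrac32C_AaK_S .$$

Each runs multiplicatively. Differentiating the first gives, for $\bar C$, the value $\gamma_0=2\beta_0-3C_A=1$ and

$$\gamma_1\big|_{T_q}=\left[2\beta_1+\tfrac53C_A\beta_0+\gamma_1^{\cal S}\right]_{T_q}=-\left(8C_F+\tfrac{116}9C_A\right)T_q .$$

At $T_q=0$ there are no closed quark loops, so Eq. (14) supplies the remaining term $13C_A^2$. The total is $117-148=-31=87-118$, as in Eq. (2).

Mixing into the dipoles requires a closed quark loop, so it is proportional to $T_q$. Differentiating the other two coefficients gives

$$\frac{dc_1}{d\log\mu}=3C_Aac_1+a^2K\left[\gamma_1^{\cal S}-\gamma_1^{\cal D}+\gamma_{m,1}(C_A)-4C_A\beta_0\right]_{T_q}=3C_Aac_1+8C_AT_qa^2K,$$

$$\frac{dc_2}{d\log\mu}=-3C_Aac_2+\tfrac32C_A(6C_A-2\beta_0)a^2K=-3C_Aac_2+4C_AT_qa^2K .$$

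These are Eq. (3).

The $b\to sg$ anomalous dimensions [7] provide a check. In the normalization $\gamma_{28}=70/27$, the $n_f$ part of $\gamma_{48}+\gamma_{68}$ is $n_f(\frac89C_F-N_c)$. The $C_F$ term arises only when both fermions are in the same representation. In the other term, each quark line carries half the color factor of our gluino line. Our result then predicts a mixing $\frac12(8-4)C_AT_qa^2K$, which in that normalization is $-N_cn_f$.

### B.3 The axial singlet

A closed axial loop needs two gluons and carries the color factor $d^{abc}/4$. Since $d^{abc}f^{abe}=0$, neither gluon can attach to the gluino leg of the operator, and the two cannot merge.

What remains is the diagram of the singlet axial current, which gives $d\log C/d\log\mu=24\,T_FC_Fn_fa^2$ [13]. Its color factor $T_FC_F$ is replaced by $\frac14d^{abc}T^bT^c=\frac5{24}T^a$. The result is $5n_fa^2=30a^2$.

Three-gluino operators proportional to $d^{abc}$ arise only at relative order $a$. They do not mediate a tree-level decay, and their one-loop penguins vanish by the same color identity. They therefore do not contribute at NLL order.

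## Appendix C: One-loop Matching

### C.1 Open quark line

QCD is flavor blind, so we may rotate quarks and squarks together to the squark mass basis. Let $m_e$ be the mass of the exchanged squark and $\ell=\log(m_e^2/\mu_0^2)$. Write $C=C^{(0)}(1+a\,\delta_C)$. At zero external momenta and zero gluino mass, the contributions are:

| Source | Contribution to $\delta_C$ |
|---|---|
| Gluon exchange | $\frac32C_F$ |
| Squark $D$-term tadpole | $C_F(1-\ell)$ |
| Two quark legs | $C_F(\ell-\frac12)$ |
| Gluino leg | $\sum_r(\frac14\ell_r-\frac18)$ |
| Threshold of $g_s$ | $-\frac1{12}\sum_r\ell_r$ |
| Gaugino couplings in $\overline{\rm MS}$ | $\frac23C_A-C_F$ |
| Gluino box | $\frac12C_A-C_F$ |

These entries arise as follows.

- **Gluon exchange.** Gluons attached to the squark drop out in Landau gauge. Exchange within pair 12 is the same in both theories. The boxes for pairs 13 and 23 vanish in four dimensions, so Eq. (11) leaves $\frac32(w_{13}+w_{23})$.
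- **Tadpole.** The mass shift is $\delta m_e^2=aC_Fm_e^2(\ell-1)$.
- **External legs.** A squark loop with Yukawa coupling $y$ multiplies a fermion kinetic term by $1+y^2(\frac14-\frac12\ell_r)/16\pi^2$. For a quark, $y^2=2g^2C_F$. For the gluino, $y^2=g^2$ per squark.
- **Threshold.** Each squark multiplies the gluon kinetic term by $1-a\ell_r/6$.
- **Gaugino couplings.** By Ref. [14], the $\overline{\rm MS}$ gluino coupling is $g[1+a(\frac23C_A-\frac12C_F)]$. The Bino and Wino couplings acquire the factor $1-\frac12aC_F$.
- **Gluino box.** In two-component Minkowski notation, the tree amplitude for hypercharge $Y$ is $2gg'Y(\chi^\dagger q^\dagger)T^a(\lambda^aq)/m_e^2$. The box is $g^3g'Yw_{23}(\lambda^a\sigma^\mu\chi^\dagger)(q^\dagger\bar\sigma_\mu T^aq)/16\pi^2m_e^2$. The Fierz factor $-2$ makes their ratio $-aw_{23}$. Triangles with gluino exchange need a gluino mass and vanish.

All dependence on $\ell$ and $C_F$ cancels in the sum:

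$$\delta_C=\tfrac76C_A+\sum_r\left(\tfrac16\ell_r-\tfrac18\right)=2+2\log(M^2/\mu_0^2).$$

Supersymmetry provides a check that links this result to Appendix A. Without matter loops, the Bino coupling to a squark is proportional to the soft-breaking divergence of the supercurrent. The function $g(1+\frac76C_Aa)$ should then solve the RG equation. This requires $\gamma_1=\beta_1+\frac73C_A\beta_0=13C_A^2$ at $T_q=0$, in agreement with Eq. (14).

### C.2 Closed squark loop

Consider one Dirac flavor whose two squarks have mass $m_r$ and coefficient $K$. The loop is

$$-8g^2K\,\bar\chi(x)\int_y{\rm tr}_{\rm color}\left[(\gamma\!\cdot\!P)^{-1}_{xy}\,T^a\left(\frac{m_r^2}{P^2+m_r^2}\right)_{yx}\right]\lambda^a(y).$$

Replacing the last bracket by a delta function reproduces the closed loop of $O$. Neither expression involves $d$-dependent Dirac algebra at that stage, so their $\overline{\rm MS}$ subtractions agree. The matching is therefore given by expanding in external momenta.

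First take a constant background and gluino momentum $p$. We use Eq. (16) and

$$\int_k\frac{k_\sigma m_r^2}{k^4[(k-p)^2+m_r^2]}\simeq\frac{p_\sigma}{32\pi^2}.$$

The loop becomes $\frac12aK\bar\chi(\gamma\!\cdot\!\partial{\cal D}-m{\cal D})$. Summing six flavors gives $d_2=-d_1=3$.

Next take $p=0$ and one transverse gluon of momentum $q$. Emission from the quark and from the squark gives, at order $q^2$, the common factor $gq^2\gamma\!\cdot\!A$ times

$$\frac{d-2}{d+2}\int_k\frac{m_r^2}{k^4(k^2+m_r^2)}+m_r^2\int_k\left[\frac{k^2}{3(k^2+m_r^2)^4}-\frac1{2(k^2+m_r^2)^3}\right]\;\to\;\frac{\ell_r/3-1/4}{16\pi^2}.$$

The pole has been subtracted. In this kinematics $g^2O\simeq2gq^2\gamma\!\cdot\!A\,\lambda\simeq-\gamma\!\cdot\!\partial{\cal D}$. Hence

$$\delta K-c_2=-2aK\left(\tfrac13\ell_r-\tfrac14\right).$$

With $c_2=aK/2$, this gives $\delta K=\frac23aK(\frac32-\ell_r)$. Each squark contributes half, which yields the last term of Eq. (1).

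## Appendix D: Decay Widths

### D.1 Open quark line

The ${\cal O}(a)$ correction, real plus virtual, is quadratic in the color generators. By color conservation it equals $\sum_{i<j}w_{ij}$ times the correction in an abelian theory where only lines $i$ and $j$ are charged. The same decomposition is used for nonleptonic quark decays [15]. In our scheme, each term is a known correction to a bilinear.

Pair 23 is a massless current and gives the factor $1+3aw_{23}$. For the other two pairs, let $tm^2$ be the invariant mass squared of $\chi$ and the uncharged quark. The tree-level weights and their corrections are:

| Term | Weight in $t$ | Correction per unit $aw$ |
|---|---|---|
| Pair 12, scalar | $12t\,h$ | $\delta_S+8+6L$ |
| Pair 13, transverse | $(2+\rho/t)(1+2t)\,h$ | $\delta_V$ |
| Pair 13, longitudinal | $3(\rho/t)\,h$ | $\delta_S$ |
| Majorana interference, each pair | $6x\,h$ | $\delta_S+4+3L$ |

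The first row integrates to $f_0$, as do the second and third together. The last row integrates to $2xf_1$.

The longitudinal entry follows from the Ward identity, which equates the divergence of the vector current to the mass times the scalar density. Each $\overline{\rm MS}$ scalar density without such a mass factor brings the ratio of pole to running mass, $1+aw(4+3L)$.

The interference is between the operator and its conjugate. For either pair, one amplitude is a vector current and the other is a scalar density. After integration over the uncharged pair, its tensor is proportional to $m_\chi q_\mu(1-\rho/t)^2$, where $q$ is the momentum of that pair. Only the divergence of the vector current enters, so the correction is again $\delta_S$. The interference is real, so a complex $x$ enters only through ${\rm Re}\,x$.

Inserting $w_{12}=w_{13}=3/2$ and $w_{23}=-1/6$ gives Eq. (7). The limits in Eq. (10) follow from

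$$12\!\int_0^1\! t(1-t)^2\delta_S=13-2\pi^2,\quad2\!\int_0^1\!(1-t)^2(1+2t)\delta_V=\tfrac{25}2-2\pi^2,\quad3\!\int_0^1\!(1-t)^2\delta_S=32-4\pi^2 .$$

### D.2 Singlet terms

Let $q^2=sm^2$ be the invariant mass squared of the quark pair. The closed quark loop shifts each diagonal coefficient by $-\bar C\,{\rm Re}\,\pi=-4a\bar C(\frac53+L-\log s)$.

By the Gordon identity, dipole exchange adds the vertex $(a\bar CmD/q^2)[(m+m')\gamma_\nu+2ip_\nu]$ to $C_{ii}\gamma_\nu$. Contracting with the transverse quark tensor gives

$$\frac{d\Gamma}{ds}=2\Gamma_*\sqrt\kappa\,[(1+x)^2-s]\left\{C_{ii}^2[(1-x)^2+2s]+6aC_{ii}\bar CD(1-x)\right\}.$$

Including the shift of $C_{ii}$ yields Eq. (8). The quark tensor is symmetric, so vector and axial gaugino currents do not interfere. This gives the rule for complex $x$ in section 2.1.

The one-loop quark loop vanishes for an on-shell gluon, so only the dipole contributes to the two-body decay. A dipole with coefficient $c$ has the width $c^2m^3(1-\rho)^3/2\pi$. Setting $c=gm\bar CD/32\pi^2$ gives Eq. (9).
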